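\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\hW}{\widehat W}
\newcommand{\eps}{\varepsilon}
\title[Quantum Pieri formula for Springer resolutions]{Pieri formula for the torus-equivariant quantum cohomology of Springer resolutions of classical type}
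\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a classical group of type $A$, $B$, $C$ or $D$. We compute, in the stable basis, quantum multiplication by every Chern class of every tautological subbundle on the Springer resolution $T^*(G/B)$. This extends the divisor formula of Braverman--Maulik--Okounkov and Su. The coefficient of $\Stab(v)$ in the product with $\Stab(w)$ is given in closed form, for all curve degrees at once, in terms of the cycles of $w^{-1}v$. In type $A$ it is a single subtraction-free product. In the other types, it is a sum of such products indexed by set partitions of some of the cycles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be one of the complex groups $GL_n$, $SO_{2n+1}$, $Sp_{2n}$, $SO_{2n}$ (types $A$, $B$, $C$, $D$), with $n\ge2$. Choose a Borel subgroup $B$ and a maximal torus $H\subset B$, with Weyl group $W$. The torus $\TT=H\times\C^*$ acts on the Springer resolution $X=T^*(G/B)$, the second factor scaling the fibers. After localization, the quantum cohomology ring $(QH^*_\TT(X),\star)$ has the stable basis $\{\Stab(w)\}_{w\in W}$ of Maulik and Okounkov \cite{MO}. For $1\le k\le n$, let $\SSS_k$ be the tautological subbundle of rank $k$, with Chern roots $x_1,\dots,x_k$, and put
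\[
 C_k(u):=\prod_{i=1}^k(u+x_i)=\sum_{r=0}^k c_r^{\TT}(\SSS_k)\,u^{k-r}.
\]

Braverman, Maulik and Okounkov \cite{BMO} computed quantum multiplication by divisors on $X$, and Su \cite{Su} expressed it in the stable basis. The quantum Pieri rules of Tarasov and Varchenko \cite{TV} in type $A$ also concern first Chern classes. Li, Su and Xiong \cite{LSX} obtained a presentation of the ring. For higher Chern classes, Fan, Guo and Xiong \cite{FGX} found the rule for the cup product in type $A$, in the language of Chern--Schwartz--MacPherson classes. Pushkar, Smirnov and Zeitlin \cite{PSZ} identified the corresponding operators in the quasimap $K$-theory of cotangent bundles of Grassmannians with Baxter's $Q$-operator. Related identities for Dunkl elements of quadratic algebras appear in \cite{KM,MPP}. On $G/B$ itself, the type $A$ rules of Sottile \cite{So} and Postnikov \cite{Po} have been extended to equivariant quantum $K$-theory \cite{FGLX,NNS}. Pieri rules for ordinary and equivariant cohomology in the other classical types are given in \cite{BS,Sa}.

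Here we solve the Pieri problem for the Springer resolution in all four classical types: we determine $c_r^\TT(\SSS_k)\star\Stab(w)$ for all $r$, $k$ and $w$. To our knowledge, no such rule was known beyond the divisor case.

To state it, we view $W$ as a group of permutations of an ordered set $\LL$ of \emph{letters}. This set is $[n]=\{1<\dots<n\}$ in type $A$, and $\{1<\dots<n<\bar n<\dots<\bar1\}$ otherwise. \emph{In type $A$, everything involving a bar is to be omitted throughout.} We have equivariant parameters $z_i$ and $h$, and quantum parameters $q_i$, with $z_{\bar i}=-z_i$ and $q_{\bar i}=q_i^{-1}$ (see Section~\ref{sec:pieri}). A letter $a$ is \emph{outer} if $a,\bar a\notin[k]$. Set
\[
 \T_0:=\begin{cases}\varnothing&\text{in types $A$, $D$},\\ \{1\}&\text{in type $C$},\\ \{1,-1\}&\text{in type $B$},\end{cases}
 \qquad\qquad \T:=\{q_a: a\text{ outer}\}\cup\T_0 .
\]

Fix $v,w\in W$. An orbit $\gamma$ of $w^{-1}v$ on $\LL$, possibly a single letter, either is \emph{self-conjugate} ($\gamma=\bar\gamma$) or belongs to a pair $\{\gamma,\bar\gamma\}$. The \emph{cycles} are the self-conjugate orbits together with one orbit from each pair; the choice will not matter. A cycle is \emph{free} if it is not self-conjugate and has no outer letter. For $i\in[k]$ and a cycle $\gamma$, define
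\[
 g_i(t):=\begin{cases} h\,t/(t-q_i)&\text{if }v(i)>w(i),\\ h\,q_i/(t-q_i)&\text{if }v(i)\le w(i),\end{cases}
 \qquad
 \phi_\gamma(t):=\prod_{i\in[k]\cap\gamma}g_i(t)\prod_{i\in[k]\cap(\bar\gamma\setminus\gamma)}g_i(t^{-1}),
\]
and
\begin{equation}\label{eq:Agamma}
 A_\gamma:=\begin{cases}
 0&\text{if $\gamma$ has at least two outer letters},\\
 \phi_\gamma(q_a)&\text{if $\gamma$ has exactly one outer letter $a$},\\
 \sum_{t\in\T_0}\phi_\gamma(t)&\text{if $\gamma=\bar\gamma$ has no outer letter},\\
 \sum_{t\in\T}\phi_\gamma(t)&\text{if $\gamma$ is free and $|\gamma|>1$},\\
 u+z_{w(i)}+\sum_{t\in\T}\phi_\gamma(t)&\text{if $\gamma=\{i\}$ or $\{\bar i\}$, with $i\in[k]$}.
 \end{cases}
\end{equation}
In type $A$, we put
\begin{equation}\label{eq:BA}
 B_k(v,w;u):=\prod_\gamma A_\gamma .
\end{equation}
In types $B$, $C$, $D$, we put $N:=u/h-|\T|/2$ and
\begin{equation}\label{eq:BCD}
 B_k(v,w;u):=\sum_{\pi}N(N-1)\cdots(N-|\pi|+1)\prod_{\beta\in\pi}\Bigl([t^0]\prod_{\gamma\in\beta}\bigl(\phi_\gamma(t)+\phi_\gamma(t^{-1})\bigr)\Bigr)\prod_{\gamma\notin\bigcup\pi}A_\gamma .
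\end{equation}
Here $\pi$ runs over all collections of disjoint nonempty sets of free cycles, and $\pi=\varnothing$ contributes $\prod_\gamma A_\gamma$. The constant term $[t^0]$ is taken after expanding in nonnegative powers of $q_1,\dots,q_k$.

\begin{introthm}[{cf.\ Theorem~\ref{thm:main}}]
In each of the types $A$, $B$, $C$, $D$, for all $w\in W$ and $1\le k\le n$,
\begin{equation}\label{eq:intro}
 C_k(u)\star\Stab(w)=\sum_{v\in W}B_k(v,w;u)\,\Stab(v).
\end{equation}
\end{introthm}

The proof uses an operator $M$ defined by a sum over colorings of the letters. Outside type $A$, we let $u$ run through an infinite arithmetic progression, and we use $N$ additional pairs of colors when $u=h(N+|\T|/2)$. A local computation shows that $M$ commutes with an operator having simple spectrum (Proposition~\ref{prop:commute}). The divisor operators are special cases of $M$, and averaging over the additional colors produces $B_k$ (Proposition~\ref{prop:entries}). The averaged operator is therefore quantum multiplication by some class, which we identify by a sign-reversing involution (Proposition~\ref{prop:unit}).

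Several ingredients have earlier sources. The coloring sum is modeled on the Wick expansion of the oscillator traces that define $Q$-operators in \cite{BFLMS}. The operators of Section~\ref{sec:commute} are qKZ operators \cite{Ch} with zero step. Collecting the special classes into one polynomial, whose coefficients are read off from the two endpoints, is a device used in type $A$ in \cite{FGLX,NNS}. In \cite{FGLX} such a formula is verified through left Weyl group recursions and one affine recursion, as it is here. The only geometric input to our proof is the divisor formula \eqref{eq:chev}.

Section~\ref{sec:pieri} fixes conventions and gives examples. Section~\ref{sec:proof} reduces the theorem to the three propositions, which are established in Sections~\ref{sec:commute}--\ref{sec:unit}. Section~\ref{sec:special} specializes the formula to the cup product and to the quantum cohomology of $G/B$.

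\section{Equivariant Pieri formula}\label{sec:pieri}
\subsection{Basic notation}
Let $\eps_1,\dots,\eps_n$ be the standard characters of $H$, and put $\eps_{\bar i}=-\eps_i$. For letters $b\ne a,\bar a$, the root $\eps_a-\eps_b$ is positive exactly when $a<b$. The remaining positive roots are the $\eps_i$ in type $B$ and the $2\eps_i$ in type $C$. We write $z_a$ for $\eps_a$ regarded as an equivariant parameter, and $x_i=c_1^\TT(G\times^B\C_{\eps_i})$. For $\xi$ in the coroot lattice, $q^\xi:=\prod_iq_i^{\langle\eps_i,\xi\rangle}$. The Novikov variables are the $q^{\alpha^\vee}$ with $\alpha$ simple.

Let $\hW$ be $S_n$ in type $A$, and otherwise the group of all permutations of $\LL$ that commute with the bar. Thus $\hW=W$ except in type $D$, where $W$ has index two. Let $\sgn$ be the character of $\hW$ that equals $-1$ on every reflection.

The bracket $[\mathsf P]$ is $1$ if the statement $\mathsf P$ holds and $0$ if not. We put $\psi(y):=y/(1-y)$, so that
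\begin{equation}\label{eq:psi}
 \psi(y)+\psi(y^{-1})=-1,\qquad \psi(y)=y\,(\psi(y)+1),\qquad \psi(y)+\psi(-y)=2\psi(y^2).
\end{equation}
In this notation, $g_i(t)=h\bigl(\psi(q_i/t)+[v(i)>w(i)]\bigr)$.

\subsection{The stable basis and the Chevalley formula}
Our $\Stab(w)$ is the class $\Stab_-(w)$ of \cite[\S3.1]{LSX}, and $h:=-\hbar$, where $\hbar$ is the $\C^*$-equivariant parameter used there. By \cite[Theorem~3.2]{BMO} and \cite[Theorem~3.14]{Su}, in the form recorded in \cite[\S3.1]{LSX}, we have
\begin{equation}\label{eq:chev}
\begin{aligned}
 x_i\star\Stab(w)={}&z_{w(i)}\Stab(w)+h\sum_{\alpha>0}\langle\eps_i,\alpha^\vee\rangle\,[w\alpha>0]\,\Stab(ws_\alpha)\\
 &+h\sum_{\alpha>0}\langle\eps_i,\alpha^\vee\rangle\,\psi(q^{\alpha^\vee})\bigl(\Stab(w)+\Stab(ws_\alpha)\bigr).
\end{aligned}
\end{equation}
The first line is the cup product. The formula is stated in these references for simply connected groups. It applies to our groups because it is linear in the weight and the center acts trivially on $X$.

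\subsection{Main result}
\begin{theorem}\label{thm:main}
Equality \eqref{eq:intro} holds in the localization of $QH^*_\TT(X)[u]$. Equivalently, the coefficient of $\Stab(v)$ in $c_r^\TT(\SSS_k)\star\Stab(w)$ is the coefficient of $u^{k-r}$ in $B_k(v,w;u)$.
\end{theorem}

Every $\phi_\gamma$ with $\gamma$ free is divisible by $h$, so $B_k$ is a polynomial in $u$, $h$ and the $z_i$. Its coefficients are rational in $q$, since $[t^0]f$ is the sum of the residues of $f\,dt/t$ at $0,q_1,\dots,q_k$.

In type $A$, the power series expansion of \eqref{eq:BA} has nonnegative coefficients in $h$, the $u+z_j$ and the Novikov variables. We make no such claim for \eqref{eq:BCD}, which contains falling factorials. We also do not treat partial flag varieties, or the quotient bundles in types $B$, $C$, $D$.

\begin{example}
For $GL_3$ and $k=2$, write $\psi_i=\psi(q_i/q_3)$ and $y_i=u+z_i+h\psi_i$. Then
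\begin{align*}
 C_2(u)\star\Stab(123)={}&y_1y_2\Stab(123)+h(1+\psi_2)y_1\Stab(132)+h(1+\psi_1)y_2\Stab(321)\\
 &+h^2(1+\psi_1)\bigl(\psi_2\Stab(213)+\psi_2\Stab(312)+(1+\psi_2)\Stab(231)\bigr).
\end{align*}
For $Sp_4$, $k=2$ and $v=w$, there are two free cycles and $N=u/h-1/2$. Two terms of \eqref{eq:BCD} are nonzero, and
\[
 B_2(w,w;u)=\bigl(u+z_{w(1)}+h\psi(q_1)\bigr)\bigl(u+z_{w(2)}+h\psi(q_2)\bigr)+h(2u-h)\,\psi(q_1q_2).
\]
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{A sum over colorings}
Let $K$ be the field of rational functions in $h$, the $z_i$, the $q_i$, and further indeterminates $u,t_1,t_2,\dots$. Let $V$ be the $K$-vector space with basis $\{e_w\}_{w\in\hW}$. For an operator $M$ on $V$, write $Me_w=\sum_vM_{v,w}e_v$.

Define $\theta_i$ on $V$ by the right-hand side of \eqref{eq:chev}, with $e_w$ in place of $\Stab(w)$. Define $\theta_i^0$ by its first line alone. Put $\Omega:=\sum_{w\in\hW}\sgn(w)e_w$.

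Let $I\subseteq[n]$ and let $N\ge0$ be an integer. A letter $a$ is \emph{$I$-outer} if $a,\bar a\notin I$. The set of \emph{colors} is
\[
 \T(I,N):=\{q_a: a\text{ is $I$-outer}\}\cup\T_0\cup\{t_1^{\pm1},\dots,t_N^{\pm1}\}.
\]
In type $A$, we always take $N=0$ and keep $u$ indeterminate. In the other types, $\T(I,N)$ is closed under inversion and its self-inverse elements form $\T_0$. There we specialize $u$ in the following definition by the rule
\begin{equation}\label{eq:u}
 2u=h\,|\T(I,N)| .
\end{equation}

\begin{definition}
Let $v,w\in\hW$ and $\sigma=w^{-1}v$. A \emph{coloring} of $(v,w)$ is a map $\kappa\colon\LL\to\T(I,N)\sqcup\{*\}$ such that
\begin{itemize}
\item[(C1)] $\kappa\circ\sigma=\kappa$, and $\kappa(\bar a)=\kappa(a)^{-1}$ for all $a$, where $*^{-1}=*$;
\item[(C2)] $\kappa(a)=q_a$ for every $I$-outer letter $a$;
\item[(C3)] $\kappa(a)=*$ only if $\sigma(a)=a$.
\end{itemize}
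We define the operator $M^{I,N}$ by
\begin{equation}\label{eq:M}
 M^{I,N}_{v,w}:=\sum_\kappa\prod_{i\in I}\omega_i,\qquad
 \omega_i:=\begin{cases}u+z_{w(i)}&\text{if }\kappa(i)=*,\\
 h\bigl(\psi(q_i/\kappa(i))+[v(i)>w(i)]\bigr)&\text{otherwise}.\end{cases}
\end{equation}
\end{definition}
The cycles of $\sigma$ are colored independently, so this sum is a product of one factor for each cycle. For $I=[k]$, let $\CT$ denote averaging over $|t_1|=\dots=|t_N|=1$, with $|q_i|<1$ for $i\le k$. It takes the constant term in each $t_m$.

\subsection{Three key propositions}
\begin{proposition}\label{prop:commute}
There is a $K$-linear operator $S$ on $V$, with $|\hW|$ distinct eigenvalues, that commutes with $M^{I,N}$ for all $I$ and $N$.
\end{proposition}

\begin{proposition}\label{prop:entries}
\textup{(1)} For $i\in[n]$, the operator $M^{\{i\},0}-\theta_i$ is a scalar.

\textup{(2)} We have $\CT M^{[k],N}_{v,w}=B_k(v,w;u)$, where $u=h(N+|\T|/2)$ in types $B$, $C$, $D$.
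\end{proposition}

The centralizer of an operator with distinct eigenvalues consists of the polynomials in that operator. Hence these two propositions show that
\begin{equation}\label{eq:allcommute}
 \text{the operators $\theta_1,\dots,\theta_n$ and $M^{I,N}$ all commute with one another.}
\end{equation}

\begin{proposition}\label{prop:unit}
For the same $u$, we have $(\CT M^{[k],N})\,\Omega=\prod_{i=1}^k(u+\theta_i^0)\,\Omega$.
\end{proposition}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
Extend scalars to a field containing the coefficient ring of $QH^*_\TT(X)$, the $q_i$ and $u$. Identify $\Stab(w)$ with $e_w$ for $w\in W$. The quantum ring then becomes the span $V_W$ of these vectors. Quantum multiplication by $x_i$ becomes $\theta_i$, and cup product with $x_i$ becomes $\theta_i^0$.

We first locate the unit. Since $x_i\star1=x_i\cdot1$, we have $(\theta_i-\theta_i^0)1=0$. The coordinates of $1$ do not involve $q$. Taking the coefficient of $q^{\alpha^\vee}$ for a simple root $\alpha$, we find that $1$ is killed by the map $e_w\mapsto e_w+e_{ws_\alpha}$. Therefore $1$ is a nonzero multiple of $\sum_{w\in W}\sgn(w)e_w$.

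Put $\overline M:=\CT M^{[k],N}$. In type $D$ no color is self-inverse, so a coloring exists only if $\sigma$ has no self-conjugate orbit, which forces $\sigma\in W$. Thus, in every type, $\overline M$, $\theta_i$ and $\theta_i^0$ preserve both $V_W$ and the span of the other basis vectors. Proposition~\ref{prop:unit} now gives $\overline M\,1=C_k(u)$.

The $\theta_i$ do not involve the $t_m$, so averaging \eqref{eq:allcommute} shows that $\overline M$ commutes with $\theta:=\sum_ii\,\theta_i$. At $h=0$, the operator $\theta$ is diagonal with the distinct entries $\sum_ii\,z_{w(i)}$, so $\theta$ has distinct eigenvalues. Hence the restriction of $\overline M$ to $V_W$ is a polynomial in $\theta$. It is therefore quantum multiplication by a class, and that class is $\overline M\,1=C_k(u)$.

By Proposition~\ref{prop:entries}\,(2), this proves \eqref{eq:intro} in type $A$. In the other types it proves \eqref{eq:intro} for $u=h(N+|\T|/2)$, $N=0,1,2,\dots$. Both sides are polynomials in $u$, so they are equal. \hfill$\square$

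\section{Proof of Proposition~\ref{prop:commute}}\label{sec:commute}
In this section, $M=M^{I,N}$, ``color'' means an element of $\T(I,N)$, and ``outer'' means $I$-outer. We let $s\in\hW$ act on $K$ by $s(z_a)=z_{s(a)}$, fixing the other variables, and entrywise on matrices. For $i\in I$, put $a_i:=\sum_t\psi(q_i/t)$, the sum being over all colors.

\subsection{Exchange relations}
Consider the following data; the last two rows occur only outside type $A$.
\[
\begin{array}{c|c|c|c}
 p&s_p&\delta_p&\nu_p\\\hline
 1\le p<n&(p,\,p+1)(\bar p,\,\overline{p+1})&z_p-z_{p+1}&1\\
 n&(n,\bar n)&2z_n&|\T_0|\\
 0&(1,\bar1)&-2z_1&\sum_{t\in\T_0}t
\end{array}
\]
Put $\partial_pf:=(f-s_pf)/\delta_p$ and $\chi(w):=q_{w^{-1}(1)}$. Define $K$-linear involutions of $V$ by
\[
 P_pe_w:=e_{s_pw}\quad(p\ge1),\qquad P_0e_w:=\chi(w)^{-1}e_{s_0w}.
\]

\begin{lemma}\label{lem:exchange}
For every $p$ in the table,
\begin{equation}\label{eq:exchange}
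 M-P_p\,s_p(M)\,P_p=\nu_ph\,P_p\,\partial_p(M).
\end{equation}
\end{lemma}

We compare the $(v,w)$ entries, writing $s=s_p$ and $\sigma=w^{-1}v$. Call $i\in I$ \emph{critical} if $v(i)=sw(i)\ne w(i)$. Two observations will be used throughout.
\begin{itemize}
\item[(a)] The pairs $(v,w)$ and $(sv,sw)$ have the same colorings. Hence $s(M_{sv,sw})$ arises from $M_{v,w}$ by replacing each bracket $[v(i)>w(i)]$ with $[sv(i)>sw(i)]$.
\item[(b)] In $M_{sv,w}$, the only factors $\omega_i$ that are not $s$-invariant are the factors $u+z_{w(i)}$ with $i$ critical.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:exchange} for $p\ge1$}
We must show that
\begin{equation}\label{eq:finite}
 M_{v,w}-s(M_{sv,sw})=\nu_ph\,\partial_pM_{sv,w}.
\end{equation}
Since $s$ interchanges only adjacent letters, the bracket of $i$ changes in (a) exactly when $i$ is critical. For such an $i$, inspection of the possible values of $w(i)$ gives
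\[
 \eta_i:=[v(i)>w(i)]-[sv(i)>sw(i)]=\partial_pz_{w(i)}\in\{1,-1\}.
\]
If no index is critical, both sides of \eqref{eq:finite} vanish by (a) and (b). As $w(I)$ contains no pair $\{a,\bar a\}$, there are at most two critical indices if $p<n$, and at most one if $p=n$. This leaves three cases.

\smallskip\noindent\emph{Case 1: $p<n$, and $i$ is the only critical index.}
Here $\sigma(i)\ne i,\bar i$. The permutation $\sigma':=w^{-1}sv$ is obtained from $\sigma$ by deleting $i$ and $\bar i$ from their orbits and making them fixed points.

Let $j\in I\setminus\{i\}$. If $v(j)=w(j)$, then $s$ fixes this letter, because every letter moved by $s$ is one of $w(i),w(\bar i),v(i),v(\bar i)$. Since $j$ is not critical, it follows that $v(j)$ and $sv(j)$ compare in the same way with $w(j)$, equality included.

Consequently, changing $\kappa(i)$ and $\kappa(\bar i)$ to $*$ is a bijection from the colorings of $(v,w)$ onto the colorings of $(sv,w)$ in which $i$ is starred, and it preserves $\omega_j$ for $j\neq i$. The inverse gives $i$ the color of $\sigma(i)$. That letter cannot be starred, since otherwise it or its bar would be a second critical index. By (a) and (b), both sides of \eqref{eq:finite} equal $\eta_ih\sum_\kappa\prod_{j\ne i}\omega_j$.

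\smallskip\noindent\emph{Case 2: $p<n$, and $i\neq j$ are critical.}
Then $\sigma$ interchanges $i$ with $j$ or with $\bar j$. The permutation $w^{-1}sv$ fixes $i,j$ and their bars, and agrees with $\sigma$ on the other letters. The remaining cycles contribute a common $s$-invariant factor $F$ to all terms of \eqref{eq:finite}, and
\[
 M_{sv,w}=F\,(u+z_{w(i)}+ha_i)(u+z_{w(j)}+ha_j).
\]
The product $z_{w(i)}z_{w(j)}=\pm z_pz_{p+1}$ is $s$-invariant. The right-hand side of \eqref{eq:finite} is therefore
\begin{equation}\label{eq:rhs}
 hF\bigl(\eta_i(u+ha_j)+\eta_j(u+ha_i)\bigr).
\end{equation}
If $\sigma(i)=j$, then $\eta_j=-\eta_i$, and $i,j$ have the same color $t$. The left-hand side is
\[
 \eta_ih^2F\sum_t\Bigl((\psi(q_i/t)+1)\psi(q_j/t)-\psi(q_i/t)(\psi(q_j/t)+1)\Bigr)=\eta_ih^2F\,(a_j-a_i),
\]
which is \eqref{eq:rhs}. If $\sigma(i)=\bar j$, then $\eta_j=\eta_i$, and $i,j$ have mutually inverse colors. The left-hand side is
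\[
 \eta_ih^2F\sum_t\Bigl((\psi(q_i/t)+1)(\psi(q_jt)+1)-\psi(q_i/t)\psi(q_jt)\Bigr)=\eta_ih^2F\bigl(a_i+a_j+|\T(I,N)|\bigr).
\]
This equals \eqref{eq:rhs} by \eqref{eq:u}.

\smallskip\noindent\emph{Case 3: $p=n$, and $i$ is critical.}
Now $\sigma(i)=\bar i$, so $\kappa(i)\in\T_0$. With $F$ the contribution of the other cycles, the left-hand side is $\eta_ih|\T_0|F$. Since $M_{sv,w}=F\,(u+z_{w(i)}+ha_i)$, the right-hand side is the same.

\subsection{Proof of Lemma~\ref{lem:exchange} for $p=0$}\label{sub:zero}
Since $\chi(sv)=\chi(v)^{-1}$, the required identity is
\begin{equation}\label{eq:affine}
 M_{v,w}-\frac{\chi(v)}{\chi(w)}\,s(M_{sv,sw})=\nu_0h\,\chi(v)\,\partial_0M_{sv,w}.
\end{equation}
Put $a=w^{-1}(1)$ and $b=v^{-1}(1)$, so that $\sigma(b)=a$. A critical index can exist only if $b=\bar a$. By (b), the right-hand side is zero in all other cases. If $b=a$, no bracket changes in (a), and the left-hand side is zero as well.

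Suppose that $b\ne a,\bar a$. Fix a coloring, and let $\tau=\kappa(a)=\kappa(b)$, which is not $*$. Only the brackets of $a,\bar a,b,\bar b$ can change in (a). We use the second identity in \eqref{eq:psi}.
\begin{itemize}
\item If $a\in I$, its bracket changes from $1$ to $0$, which multiplies $\omega_a$ by $q_a/\tau$.
\item If $\bar a\in I$, its bracket changes from $0$ to $1$, which multiplies $\omega_{\bar a}$ by $(q_{\bar a}/\tau^{-1})^{-1}=q_a/\tau$.
\item If $a$ is outer, then $q_a/\tau=1$ by (C2).
\end{itemize}
Thus the pair $a,\bar a$ always contributes the ratio $q_a/\tau$. In the same way, the pair $b,\bar b$ contributes $\tau/q_b$. The product is $\chi(w)/\chi(v)$ for every coloring, so the left-hand side of \eqref{eq:affine} is zero.

Finally, suppose that $b=\bar a$. If $a$ is outer, then $(v,w)$ has no coloring and no index is critical, so both sides vanish. Otherwise, let $i$ be the element of $I\cap\{a,\bar a\}$. Its color $t$ lies in $\T_0$, and $M_{sv,w}=F\,(u+z_{w(i)}+ha_i)$, where $F$ is the contribution of the other cycles. Put $y=q_i/t$, so that $y^2=q_i^2$.

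If $i=a$, then $\chi(v)=q_i^{-1}$ and $\partial_0z_{w(i)}=-1$. The left-hand side is
\[
 hF\sum_{t\in\T_0}\bigl(\psi(y)+1-y^{-2}\psi(y)\bigr)=-hF\sum_{t\in\T_0}y^{-1}=-\nu_0hq_i^{-1}F.
\]
If $i=\bar a$, then $\chi(v)=q_i$ and $\partial_0z_{w(i)}=1$. The left-hand side is
\[
 hF\sum_{t\in\T_0}\bigl(\psi(y)-y^2(\psi(y)+1)\bigr)=hF\sum_{t\in\T_0}y=\nu_0hq_iF.
\]
Both values agree with the right-hand side. This proves Lemma~\ref{lem:exchange}. \hfill$\square$

\subsection{An operator with simple spectrum}
Multiplying \eqref{eq:exchange} by $P_p$ on the left, we get
\[
 (P_p-\nu_ph/\delta_p)\,M=s_p(M)\,(P_p-\nu_ph/\delta_p).
\]
Let $R_p$ be the semilinear map that applies $P_p-\nu_ph/\delta_p$ and then applies $s_p$ to the coordinates. The last identity says that $R_p$ commutes with $M$.

In type $A$, we replace the missing reflections by the cyclic shift $s_0$ with $s_0(1)=n$ and $s_0(p)=p-1$ for $p>1$. It preserves the relative order of the letters other than $1$. The comparison of brackets in Section~\ref{sub:zero}, in the cases $b=a$ and $b\ne a$, gives
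\[
 M_{s_0v,s_0w}=\frac{\chi(w)}{\chi(v)}\,s_0(M_{v,w}).
\]
Hence the semilinear map $R_0(fe_w):=s_0(f)\chi(w)^{-1}e_{s_0w}$ commutes with $M$.

For $j\in[n]$, define
\[
 S_j:=\begin{cases}
 (R_j\cdots R_{n-1})\,R_0\,(R_1\cdots R_{j-1})&\text{in type $A$},\\
 (R_{j-1}\cdots R_1R_0R_1\cdots R_{j-1})(R_j\cdots R_{n-1}R_nR_{n-1}\cdots R_j)&\text{otherwise}.
 \end{cases}
\]
The same word in the $s_p$ is the identity permutation. Outside type $A$, this is because each of the two factors gives $(j,\bar j)$. Therefore $S_j$ is $K$-linear. It commutes with $M$ and does not depend on $I$ or $N$.

The entries of $S_j$ are polynomials in $h$. At $h=0$ it is diagonal, and it multiplies $e_w$ by $q_{w^{-1}(j)}^{-1}$ in type $A$ and by $q_{w^{-1}(j)}$ otherwise. The $q_i^{\pm1}$ are linearly independent over $\mathbb Q$, so $S:=\sum_jj\,S_j$ has distinct eigenvalues at $h=0$. The discriminant of its characteristic polynomial is thus nonzero, which proves Proposition~\ref{prop:commute}. \hfill$\square$

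\section{Proof of Proposition~\ref{prop:entries}}\label{sec:entries}
\subsection{The divisor operators}
Let $I=\{i\}$ and $N=0$. Every letter other than $i,\bar i$ is $I$-outer, and by (C2) no orbit contains two such letters. So $M^{\{i\},0}_{v,w}$ vanishes unless $\sigma$ is the identity, $(i,b)(\bar i,\bar b)$ with $b\ne i,\bar i$, or $(i,\bar i)$. In these three cases it equals, respectively,
\[
 u+z_{w(i)}+ha_i,\qquad h\bigl(\psi(q_i/q_b)+[w(b)>w(i)]\bigr),\qquad h\sum_{t\in\T_0}\bigl(\psi(q_i/t)+[w(\bar i)>w(i)]\bigr).
\]

We compare this with \eqref{eq:chev}. If $b>i$, the root $\eps_i-\eps_b$ contributes the second expression to the entry $(v,w)$, and $h\psi(q_i/q_b)$ to the diagonal. If $b<i$, the positive root is $\eps_b-\eps_i$. By the first identity in \eqref{eq:psi}, it contributes the same off-diagonal entry, and $h\psi(q_i/q_b)+h$ to the diagonal.

For the root $2\eps_i$ in type $C$, we have $\langle\eps_i,\alpha^\vee\rangle=1$ and $q^{\alpha^\vee}=q_i$. For the root $\eps_i$ in type $B$, we have $\langle\eps_i,\alpha^\vee\rangle=2$ and $q^{\alpha^\vee}=q_i^2$. By the last identity in \eqref{eq:psi}, in either type this root contributes the third expression, and $h\sum_{t\in\T_0}\psi(q_i/t)$ to the diagonal. Altogether,
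\[
 \theta_i=M^{\{i\},0}-u+(i-1)h,
\]
which proves (1).

\subsection{Averaging over the additional colors}
Let $I=[k]$. Giving the color $t$ to a cycle $\gamma$ gives $t^{-1}$ to $\bar\gamma$, and produces the factor $\phi_\gamma(t)$. A cycle with two outer letters cannot be colored. A cycle with one outer letter $a$ must have color $q_a$, and a self-conjugate cycle must have a color in $\T_0$. A free cycle may have any color, and it may be starred if it is a single letter. Comparing with \eqref{eq:Agamma}, we obtain
\[
 M^{[k],N}_{v,w}=\prod_{\gamma\text{ not free}}A_\gamma\ \prod_{\gamma\text{ free}}\Bigl(A_\gamma+\sum_{m=1}^N\bigl(\phi_\gamma(t_m)+\phi_\gamma(t_m^{-1})\bigr)\Bigr).
\]
In type $A$ this is \eqref{eq:BA}. In the other types, expand the second product and put two free cycles in the same block if they choose the same index $m$. A collection $\pi$ of blocks arises from $N(N-1)\cdots(N-|\pi|+1)$ choices of indices. Different blocks involve different variables, so $\CT$ factors over the blocks. The result is \eqref{eq:BCD}, which proves (2). \hfill$\square$

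\section{Proof of Proposition~\ref{prop:unit}}\label{sec:unit}
Let $M=M^{[k],N}$, and let $M^0$ be the operator obtained by replacing $\psi$ with $0$ in \eqref{eq:M}. The proposition follows from the next two lemmas.

\subsection{The classical part}
\begin{lemma}\label{lem:classical}
We have $M^0=\prod_{i=1}^k(u+\theta_i^0)$.
\end{lemma}
\begin{proof}
Substitute $q_i=\epsilon^{n+1-i}$ and let $\epsilon\to0$. Every argument of $\psi$ in $M$ and in the $\theta_i$ tends to $0$. By \eqref{eq:allcommute}, the operators $M^0,\theta_1^0,\dots,\theta_n^0$ commute.

Order $\hW$ lexicographically by $(w(1),\dots,w(n))$. If $\alpha>0$ and $w\alpha>0$, then $ws_\alpha>w$. Hence $\theta_i^0$ is triangular, with diagonal entries $z_{w(i)}$.

A coloring contributes to $M^0_{v,w}$ only if each $i\in[k]$ either is starred or satisfies $v(i)>w(i)$. If some $i$ is not starred, it follows that $v>w$. If all are starred, then $\sigma$ fixes $[k]$ and permutes the outer letters, so $v=w$ by (C1) and (C2). Thus $M^0$ is triangular, with diagonal entries $\prod_{i\le k}(u+z_{w(i)})$.

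The difference of the two sides of the lemma is therefore nilpotent. It commutes with $\sum_ii\,\theta_i^0$, which has distinct eigenvalues, so it is also diagonalizable. Hence it is zero.
\end{proof}

\subsection{Cancellation of the quantum part}
\begin{lemma}
We have $(\CT M)\,\Omega=M^0\,\Omega$.
\end{lemma}
\begin{proof}
The coefficient of $e_v$ in $M\Omega$ is $\sum_w\sgn(w)M_{v,w}$. Expand each unstarred factor $\omega_i$ as the sum of its $\psi$-term and its bracket term. The resulting summands are indexed by triples $(w,\kappa,J)$, where $J\subseteq[k]$ is the set of indices at which the $\psi$-term is chosen. The summand is
\begin{equation}\label{eq:term}
 \sgn(w)\prod_{j\in J}h\,\psi\bigl(q_j/\kappa(j)\bigr)\prod_{\substack{i\in[k]\setminus J\\ \kappa(i)\ne*}}h\,[v(i)>w(i)]\prod_{\substack{i\in[k]\\\kappa(i)=*}}(u+z_{w(i)}).
\end{equation}
The triples with $J=\varnothing$ give $M^0\Omega$. Fix $\kappa$ and $J\ne\varnothing$; we show that their total contribution vanishes after applying $\CT$.

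Suppose that some reflection $s\in\hW$ fixes every letter of $[k]\setminus J$ and satisfies $\kappa\circ s=\kappa$. Replacing $w$ by $ws$ replaces $\sigma$ by $s\sigma$, and so preserves (C1)--(C3). It changes only the sign of \eqref{eq:term}. The sum over $w$ is then zero. Such a reflection exists in each of the following situations:
\begin{itemize}
\item $\kappa(j)=q_a$ for some $j\in J$ and some outer letter $a$; take $s=(j,a)(\bar j,\bar a)$.
\item $\kappa(j)\in\T_0$ for some $j\in J$; take $s=(j,\bar j)$.
\item $\kappa(j)=\kappa(b)$, where $j\ne j'$ lie in $J$ and $b\in\{j',\overline{j'}\}$; take $s=(j,b)(\bar j,\bar b)$.
\end{itemize}
In the remaining situation, the colors of the elements of $J$ have the form $t_m^{\pm1}$, with pairwise distinct $m$. For any such $m$, the variable $t_m$ enters \eqref{eq:term} only through a single factor $\psi(q_jt_m^{\mp1})$. That factor has constant term zero, so $\CT$ kills the summand.
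\end{proof}

This proves Proposition~\ref{prop:unit}, and with it Theorem~\ref{thm:main}.

\section{Two specializations}\label{sec:special}
\subsection{The cup product}
For $v,w\in W$, let $m$ be the number of $i\in[k]$ with $v(i)\ne w(i)$. Let $f$ be the number of free cycles with more than one letter, and let $d$ be the number of self-conjugate cycles.

\begin{corollary}
With the convention $0^0=1$, we have
\[
 C_k(u)\cdot\Stab(w)=\sum_v h^{m-f}(2u)^f\,|\T_0|^d\prod_{\substack{i\in[k]\\v(i)=w(i)}}(u+z_{w(i)})\ \Stab(v).
\]
The sum is over the $v\in W$ such that $v(i)\ge w(i)$ for all $i\in[k]$ and no cycle has two outer letters.
\end{corollary}
\begin{proof}
We read off the entries of $M^0$ and apply Lemma~\ref{lem:classical}. Each fixed $i\in[k]$ must be starred. Each moved $i\in[k]$ must satisfy $v(i)>w(i)$, and then contributes $h$. In type $A$ this forces $f=d=0$. In the other types, each self-conjugate cycle has $|\T_0|$ possible colors, and each free cycle with more than one letter has $2u/h$ possible colors by \eqref{eq:u}. So the identity holds for infinitely many $u$, and hence for all $u$.
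\end{proof}
The type $A$ case of this problem was solved in \cite{FGX}.

\subsection{The flag manifold}
Let $[Y^w]\in QH^*_H(G/B)$ be the class of $\overline{B^-wB/B}$, let $\ell$ be the length function, and let $\rho$ be half the sum of the positive roots. We use the Toda limit of \cite[\S8]{BMO}.

\begin{corollary}
The coefficient of $q^\xi[Y^v]$ in $C_k(u)\star[Y^w]$ is the coefficient of $q^\xi\hbar^{\ell(v)-\ell(w)+2\langle\rho,\xi\rangle}$ in $B_k(v,w;u)|_{h=-\hbar}$.
\end{corollary}
\begin{proof}
Pass to the basis $\tilde e_w=\hbar^{\ell(w)}e_w$ of $V_W$, and replace $q^\xi$ by $\hbar^{-2\langle\rho,\xi\rangle}q^\xi$. Since $\ell(s_\alpha)\le2\langle\rho,\alpha^\vee\rangle-1$, the operators $\theta_i$ and $\theta_i^0$ are regular at $\hbar=\infty$. The limit of $\theta_i$ sends $\tilde e_w$ to
\[
 z_{w(i)}\tilde e_w-\sum_{\ell(ws_\alpha)=\ell(w)+1}\langle\eps_i,\alpha^\vee\rangle\,\tilde e_{ws_\alpha}-\sum_{\ell(ws_\alpha)=\ell(w)+1-2\langle\rho,\alpha^\vee\rangle}\langle\eps_i,\alpha^\vee\rangle\,q^{\alpha^\vee}\tilde e_{ws_\alpha},
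\]
with $\alpha>0$ in both sums. Under $\tilde e_w\leftrightarrow[Y^w]$, this is the equivariant quantum Chevalley formula for $x_i$ on $G/B$ \cite{Mi}. The limit of $\theta_i^0$ is the cup product with $x_i$. The vector $\Omega_W:=\sum_{w\in W}\sgn(w)e_w$ tends to $\tilde e_{\mathrm{id}}$, which corresponds to $1$.

The limit of $\theta=\sum_ii\,\theta_i$ has distinct eigenvalues, as one sees at $q=0$. It therefore generates the localized ring $QH^*_H(G/B)$, and $1$ is a cyclic vector for it. Consequently, the vectors $\theta^j\Omega_W$ with $0\le j<|W|$ form a basis over the local ring at $\hbar=\infty$.

By Theorem~\ref{thm:main}, the operator with entries $B_k(v,w;u)$ sends these vectors to $\theta^j\prod_{i\le k}(u+\theta_i^0)\Omega_W$. Hence it is regular at $\hbar=\infty$. Its limit commutes with the limit of $\theta$ and sends $1$ to $C_k(u)$, so it is quantum multiplication by $C_k(u)$. The entries of this limit are the coefficients in the statement.
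\end{proof}

\end{document}
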